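\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{\large\textbf{Discrete-Continuous Choice with Persistent Unobservables:\\
Identification from Three Periods without Instruments}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent This paper studies dynamic models in which a discrete and a continuous choice respond to the same unobserved shock, and the shock follows an unknown Markov process. Serial correlation invalidates the lagged choice as an instrument. I show that it also makes an instrument unnecessary. Three consecutive periods nonparametrically identify the continuous choice under every alternative, the choice probabilities given the shock, and the law of the shock. The result allows any number of alternatives, endogenous initial conditions and deterministic asset accumulation, and it uses no completeness condition. The number three is minimal. With deterministic assets, and under smoothness and support conditions, two periods suffice if and only if the shock is not a transformed additive autoregression. When cash on hand varies across alternatives, three periods also identify the discount factor and, up to normalizations, the age-dependent utilities and the distribution of the discrete-choice shocks.
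\end{abstract}

\section{Introduction}

A household decides whether to work and how much to spend. A plant decides whether to export and how much to invest. An investor picks a portfolio and an amount to save. In each case the two decisions respond to something that the researcher does not see, such as needs, health or productivity. These unobservables usually last for more than one period.

A persistent unobservable creates two problems. The first is \emph{selection}. Consumption is recorded only under the chosen alternative, and workers differ from non-workers in their unobserved needs. The second is \emph{endogeneity of the state}. Today's assets reflect yesterday's needs, which predict today's needs, so rich and poor households are not comparable either. \citet{bz2025} solves the first problem by using the lagged discrete choice as an instrument. He avoids the second by assuming that, within each of finitely many permanent types, the shock is independent over time. As he explains, the instrument fails without this assumption, and a replacement is hard to find. This leaves out even a Gaussian AR(1) taste shock.

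This paper shows that the model with a nonparametric Markov shock is identified without an outside instrument. The lagged choice may enter both decision rules freely, and switching costs are not needed.

The first contribution is the identification of the optimal choices and of the shock process. It takes two steps. Given the current state and shock, the current discrete choice is unrelated to the past. Hence workers and non-workers with the same current state and shock have the same distribution of histories. If the shock is persistent, this distribution moves with the shock, and it reveals which consumption level of a worker corresponds to which consumption level of a non-worker. Theorem~\ref{th:static} gives a necessary and sufficient condition for this step. The condition does not become stronger as the number of alternatives grows. The first step then lets us compare people who had the same state and shock but chose different alternatives. They reach different states in the next period with the same distribution of shocks, which solves the second problem. Each step uses one transition, so three periods are enough (Theorem~\ref{th:main}).

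The second contribution is to determine when the third period is needed (Theorem~\ref{th:two}). With a deterministic budget constraint, two periods do not identify a model with an additive autoregressive shock, such as the Gaussian AR(1). Under smoothness and support conditions this is the only obstruction.

The third contribution concerns the primitives (Theorem~\ref{th:prim}). Suppose that each alternative comes with its own transitory income or cost. Then the discount factor is identified, although the distribution of the discrete-choice shocks is unknown and utility depends on age in an arbitrary way. I describe exactly what remains unidentified. If the data cover the relevant ranges, none of it affects the predicted response to changes in taxes, transfers, returns or income risk.

Two restrictions of the earlier framework are kept: one scalar shock moves the continuous choice monotonically under every alternative, and the additive discrete-choice shocks are transitory. I do not add permanent types to the Markov shock, and I do not develop sampling theory.

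\medskip
\noindent\textbf{Related literature.}\\
The framework is that of \citet{bz2025}, whose first stage builds on the quantile instrumental variable results of \citet{ch2005} and \citet{vx2017}. \citet{blevins2014} identifies a model in which the discrete choice precedes the shock to the continuous choice. \citet{ls2021} show that a continuous choice helps to identify the discount factor and utility; they deal with selection through states in which one alternative becomes nearly certain. \citet{bzb2024} allow the lagged choice to be endogenous, provided that it is paired with a second, exogenous variable.

For general Markov unobservables, \citet{hs2012} prove identification from five periods, or four under stationarity, assuming that certain integral operators are injective. They do not need a choice that is invertible in the unobservable, so neither result contains the other. Here the transition operator of the shock may have rank two. \citet{bc2023} handle serial correlation with instruments and generally obtain identified sets. \citet{ahp2022} identify nonseparable models with a scalar Markov shock by conditioning on the past, in the tradition of \citet{op1996}. They use regressors that are chosen before the current innovation and still vary given the past. In my setting the discrete choice fails the first requirement and assets fail the second.

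Several ingredients are borrowed. The restriction that a proxy is independent of treatment given the potential outcome is used by \citet{dh2010} for sample selection, and by \citet{tt2014} and \citet{prt2024} for treatment effects. These papers rely on a constant effect, on completeness, or on a solution to an integral equation. I replace such conditions by monotonicity, using the device of iterating a monotone map towards a fixed point, as in \citet{torgovitsky2015} and \citet{df2015}. The separation condition is that of \citet{fhmv2008}, and the measure of persistence is that of \citet{abb2017}. For the primitives I combine the inversion of \citet{hm1993} with an argument from static choice with alternative-specific regressors \citep{matzkin1993,ar2019}. This avoids the eigenfunction problem of \citet{ehlls2021}, which needs a time-invariant marginal utility. The conclusion contrasts with the negative results for purely discrete models in \citet{mt2002} and \citet{kss2021}.

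\medskip
\noindent\textbf{Outline.}
Section~\ref{sec:static} treats selection within a period. Section~\ref{sec:dynamic} identifies the optimal choices and the shock process in the dynamic model, and Section~\ref{sec:prim} identifies the primitives. Section~\ref{sec:est} comments on estimation and Section~\ref{sec:concl} concludes. Auxiliary results are proved in the Appendix.

\section{The intra-period problem}\label{sec:static}

In this section the period and the observed state are fixed and left out of the notation.

\subsection{Framework}

An individual observes a shock $\eta\in(0,1)$ and a vector of shocks $\epsilon$. She picks an alternative $d\in\mathcal D=\{0,\dots,J\}$, with $J\geq1$, and a real number $c$ to maximize $v_d(c,\eta)+\epsilon_d$. The researcher observes the choices $(D,C)$ and a \emph{proxy} $H$, which will later be the individual's history. The proxy takes values in a compact metric space. (A random vector is regarded as a point of $[-\infty,\infty]^n$.) I write $e$ for a value of $\eta$.

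\begin{assumption}[Monotonicity]\label{as:mono}
$C=c_D(\eta)$, where each $c_d:(0,1)\to\R$ is strictly increasing and left-continuous.
\end{assumption}

\begin{assumption}[Shocks]\label{as:shocks}
The shock $\eta$ has a positive density on $(0,1)$, and for all $d$
\[
\Pr(D=d\mid \eta,H)=p_d(\eta)>0 .
\]
\end{assumption}

Following \citet{bz2025}, I call the $c_d$ \emph{conditional continuous choices} (CCCs) and the $p_d$ \emph{conditional choice probabilities} (CCPs). The CCCs may jump, as they can when future discrete choices make the value function non-concave. Assumption~\ref{as:shocks} holds if $\epsilon$ has a positive density and is independent of $(\eta,H)$. The proxy is the opposite of an instrument: it may depend on $\eta$ in any way, and it has no effect on the choice.

\subsection{Identification}

A \emph{structure} consists of the CCCs, the CCPs and the law of $(\eta,H)$. Two structures are \emph{observationally equivalent} if they imply the same law of the observables. Objects of a second structure carry a tilde. A \emph{relabeling} is an increasing homeomorphism of $(0,1)$ which, like its inverse, maps null sets to null sets. Let
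\[
\Lambda(e)=\text{the law of $H$ given $\eta=e$}.
\]

\begin{lemma}[Matching]\label{lem:match}
Let two observationally equivalent structures satisfy Assumptions~\ref{as:mono} and~\ref{as:shocks}. They can be realized on one probability space, with the same $(D,C,H)$ and with $\tilde\eta=h_D(\eta)$, where each $h_d$ is a relabeling and $\tilde c_d\circ h_d=c_d$. The maps $g_d=h_d^{-1}\circ h_0$ satisfy $\Lambda(g_d(e))=\Lambda(e)$ for almost every $e$.
\end{lemma}

\begin{lemma}[Rigidity]\label{lem:rigid}
Let $L$ be a continuous map from $(0,1)$ to a metric space, with a limit at $0$ or at $1$. If $g$ is an increasing homeomorphism of $(0,1)$ and $L\circ g=L$ almost everywhere, then $L$ is constant on each connected component of $\{e:g(e)\neq e\}$.
\end{lemma}

Both lemmas are proved in Appendix~\ref{app:static}. The map $g_d$ measures the error of the second structure, which pairs rank $e$ under alternative $0$ with rank $g_d(e)$ under alternative $d$.

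\begin{theorem}[Identification within a period]\label{th:static}
Consider structures that satisfy Assumptions~\ref{as:mono} and~\ref{as:shocks}, with $\eta$ normalized to be uniform. Suppose that the true $\Lambda$ is weakly continuous and has a weak limit at $0$ or at $1$. Then $(c_0(e),\dots,c_J(e))$ is identified if and only if $\Lambda$ is not constant on any neighborhood of $e$. If this holds for every $e$, the CCPs are also identified, up to null sets.
\end{theorem}

\begin{proof}
Suppose that $\Lambda$ is not constant on any neighborhood of $e$. By Lemmas~\ref{lem:match} and~\ref{lem:rigid}, $g_d(e)=e$ for all $d$, so the numbers $h_d(e)$ have a common value $\tilde e$. The events $\{\eta\leq e\}$ and $\{\tilde\eta\leq\tilde e\}$ then coincide. Both shocks are uniform, so $\tilde e=e$ and $\tilde c_d(e)=c_d(e)$. If this holds for every $e$, then $\tilde\eta=\eta$ and the CCPs agree almost everywhere.

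Conversely, let $\Lambda$ be constant on an open interval $I$ containing $e$. Take an increasing $C^1$ diffeomorphism $h$ of $(0,1)$ that is the identity outside $I$ and moves $e$. Put $\eta^*=h(\eta)$ if $D=1$ and $\eta^*=\eta$ otherwise. Let $F$ be the distribution function of $\eta^*$, and define
\[
\tilde\eta=F(\eta^*),\qquad \tilde c_1=c_1\circ h^{-1}\circ F^{-1},\qquad \tilde c_d=c_d\circ F^{-1}\quad(d\neq1).
\]
Then $\tilde\eta$ is uniform and $C=\tilde c_D(\tilde\eta)$. Given $D=d$, $\tilde\eta$ has a positive density, so the new CCPs are positive. The law of $H$ given $(D,\tilde\eta)$ is $\Lambda(\eta)=\Lambda(\eta^*)$, which depends on $\tilde\eta$ alone. Thus Assumptions~\ref{as:mono} and~\ref{as:shocks} hold. Finally, if $\tilde c_0(e)=c_0(e)$, then $F^{-1}(e)=e$, and so $\tilde c_1(e)=c_1(h^{-1}(e))\neq c_1(e)$.
\end{proof}

\noindent\textbf{Discussion.}
The matching has a closed form when $H$ is a scalar with $\E[H\mid\eta=e]$ continuous and strictly increasing. Let $r_d(c)=\E[H\mid D=d,C=c]$. A person who consumes $c$ under alternative $d$ would consume $r_j^{-1}(r_d(c))$ under alternative $j$. A single binary proxy can therefore serve for any number of alternatives. The model is also testable, because the laws of $H$ given $(D,C)=(d,c)$ must trace out the same curve for every $d$.

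\section{Dynamic models}\label{sec:dynamic}

\subsection{Framework}

The data are $(X_t,D_t,C_t)_{t=1}^T$. The state $X_t$ is a random vector that may include assets, income and lagged choices. Period $1$ is the first observed period and need not be the start of life. Let $\mathcal F_t$ be the $\sigma$-field generated by $(X_\tau,\eta_\tau,D_\tau,C_\tau)_{\tau\leq t}$, with $\mathcal F_0$ trivial. All functions are measurable.

\begin{assumption}[Optimal choices]\label{as:choice}
$C_t=c_{D_tt}(X_t,\eta_t)$, where each $c_{dt}(x,\cdot)$ is strictly increasing and left-continuous. Moreover,
\[
\Pr(D_t=d\mid\mathcal F_{t-1},X_t,\eta_t)=p_{dt}(X_t,\eta_t)>0 .
\]
\end{assumption}

\begin{assumption}[Markov shock]\label{as:markov}
Given $X_1$, $\eta_1$ has a positive density on $(0,1)$. For $t\geq2$, the density of $\eta_t$ given $(\mathcal F_{t-1},X_t)$ is $k_t(\cdot\mid\eta_{t-1})$, where $k_t$ is positive and continuous on $(0,1)^2$.
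\end{assumption}

I write $K_t(e'\mid e)$ for the distribution function of $k_t(\cdot\mid e)$. Nothing has to be stationary, the initial state may be correlated with the initial shock, and the transition of $X_t$ may be deterministic.

Monotonicity deserves a comment. Suppose that the agent divides cash $b$ so as to maximize $u(c,e)+\beta W(b-c,e)$. An interior optimum is strictly increasing in $e$ if $\partial_c\partial_eu>\beta\,\partial_s\partial_eW$, where $s$ denotes savings. That is, the shock must raise the value of spending today by more than the value of saving. With independent shocks the right side is zero, whereas with persistent shocks the inequality is a real restriction. Section~\ref{sec:prim} gives a solved model in which monotonicity holds.

The next two conditions are imposed on the true structure only.

\begin{assumption}[Persistence]\label{as:persist}
For each $t\geq2$:
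\begin{enumerate}[(i),nosep]
\item for all $e_1\neq e_2$, the ratio $k_t(\cdot\mid e_1)/k_t(\cdot\mid e_2)$ is constant on no interval, and it has a limit in $[0,\infty]$ at $0$ or at $1$;
\item for almost every $x$, the law of $\eta_{t-1}$ given $X_t=x$ is not a point mass.
\end{enumerate}
\end{assumption}

Part (i) holds under a strictly monotone likelihood ratio, and so for any Gaussian AR(1) with a nonzero coefficient. It holds with Student innovations, where the ratio is real analytic and tends to one. It also holds for $k_t(e'\mid e)=1+\frac12(1-2e)(1-2e')$, a kernel of rank two for which completeness fails. Part (ii) says that the current state does not reveal the previous shock.

\begin{assumption}[Separation]\label{as:sep}
Any function of $X_T$ that almost surely equals a function of $(X_{T-1},\eta_{T-1})$ is almost surely constant.
\end{assumption}

What matters is that $D_{T-1}$ is absent from the second list. Assets are typically a function of the previous state and choices, so the condition would fail if $D_{T-1}$ were included. As stated, it can be met through the randomness of the discrete choice alone (Proposition~\ref{prop:life}).

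\subsection{Identification of the optimal choices and the shock process}

The units of $\eta_t$ have no meaning. I say that a structure is \emph{identified} if every observationally equivalent structure satisfying Assumptions~\ref{as:choice} and~\ref{as:markov} is obtained from it by setting $\tilde\eta_t=h_t(\eta_t)$, where each relabeling $h_t$ is common to all states and alternatives. Normalizing each $\eta_t$ to be uniform in the population then pins down $c_{dt}$, $p_{dt}$ and $K_t$, up to null sets, and the law of $(X_1,\eta_1)$. It also pins down each individual's shocks.

\begin{lemma}[Dynamic matching]\label{lem:dyn}
Let the true structure satisfy Assumptions~\ref{as:choice}--\ref{as:persist}, and let an observationally equivalent structure satisfy Assumptions~\ref{as:choice} and~\ref{as:markov}. The two can be realized with the same observables and with $\tilde\eta_t=h_t(X_t,D_t,\eta_t)$, where each $h_t(x,d,\cdot)$ is a relabeling. For $t\geq2$ and almost every $x$, this relabeling does not depend on $d$. Writing it as $h_t(x,\cdot)$, we have almost surely
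\begin{equation}\label{eq:key}
\tilde K_t\big(h_t(X_t,e')\mid\tilde\eta_{t-1}\big)=K_t(e'\mid\eta_{t-1})\qquad\text{for all }e'\in(0,1).
\end{equation}
\end{lemma}

The proof is in Appendix~\ref{app:dyn}. The lemma removes selection at each state. It remains to compare shocks across states.

\begin{theorem}[Identification from three periods]\label{th:main}
If $T\geq3$ and Assumptions~\ref{as:choice}--\ref{as:sep} hold, then the CCCs, the CCPs and the shock process are identified in all periods $1,\dots,T$.
\end{theorem}

\begin{proof}
\emph{The last period.} Since $T-1\geq2$, Lemma~\ref{lem:dyn} gives $\tilde\eta_{T-1}=h_{T-1}(X_{T-1},\eta_{T-1})$, which does not involve $D_{T-1}$. Inverting \eqref{eq:key} in its first argument, we get almost surely
\[
h_T(X_T,e')=\tilde K_T^{-1}\Big(K_T(e'\mid\eta_{T-1})\ \Big|\ h_{T-1}(X_{T-1},\eta_{T-1})\Big).
\]
The left side is a function of $X_T$ and the right side is a function of $(X_{T-1},\eta_{T-1})$. By Assumption~\ref{as:sep}, $h_T(X_T,e')$ is almost surely constant for each rational $e'$. By continuity in $e'$, the map $h_T(x,\cdot)$ is the same for almost every $x$.

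\emph{Earlier periods.} Let $t\geq2$, and suppose that $h_t$ depends on neither $x$ nor $d$. Given $(X_{t-1},D_{t-1})$, the shock $\tilde\eta_{t-1}$ has a positive density. Hence \eqref{eq:key} implies that, for almost every $x$ and every $d$,
\[
K_t\big(\cdot\mid h_{t-1}^{-1}(x,d,\tilde e)\big)=\tilde K_t\big(h_t(\cdot)\mid\tilde e\big)\qquad\text{for almost every }\tilde e,
\]
where the inverse is taken in the last argument. The right side is free of $(x,d)$, and $e\mapsto K_t(\cdot\mid e)$ is injective by Assumption~\ref{as:persist}(i). So any two of these maps $h_{t-1}^{-1}(x,d,\cdot)$ agree almost everywhere, and hence everywhere by continuity. Induction from $t=T$ down to $t=2$ completes the proof.
\end{proof}

\subsection{A life-cycle model with deterministic assets}

Let $X_t=(A_t,Y_t,D_{t-1})$. The income state $Y_t$ has finitely many values, each with positive probability given the past. Assets follow $A_{t+1}=s_{D_tt}(X_t,\eta_t)$, where, for $x=(a,y,w)$,
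\[
s_{dt}(x,e)=Ra+\text{income}_d(y)-c_{dt}(x,e).
\]

\begin{proposition}[Sufficient conditions]\label{prop:life}
Suppose that, given $(Y_t,D_{t-1})=(y,w)$, $A_t$ has a density that is positive on an open interval $\mathcal A_t(w)$ and zero elsewhere. Suppose that $s_{dt}$ is $C^1$ in $(a,e)$, with $\partial_as_{dt}>0$. Then Assumption~\ref{as:persist}(ii) holds. Assumption~\ref{as:sep} also holds if, for each $d$, every $a'\in\mathcal A_T(d)$ equals $s_{d,T-1}(x,e)$ at some point with $a\in\mathcal A_{T-1}(w)$ where
\begin{equation}\label{eq:jac}
\frac{\partial_es_{d,T-1}}{\partial_as_{d,T-1}}\neq\frac{\partial_es_{j,T-1}}{\partial_as_{j,T-1}}\qquad\text{for some }j\neq d.
\end{equation}
\end{proposition}

The proof is in Appendix~\ref{app:life}. Up to sign, each ratio in \eqref{eq:jac} is the extra wealth that keeps savings unchanged after a small rise in the shock. The condition asks that this amount differ between two alternatives.

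\subsection{When are two periods enough?}

Let $T=2$ and write $K=K_2$. Suppose that $K$ is $C^1$ on $(0,1)^2$ with $\partial_eK(e'\mid e)<0$, so that a higher shock predicts a higher shock. Let $Q(\tau\mid e)$ be the conditional quantile function and $m(e)=Q(\frac12\mid e)$ the conditional median. Define the \emph{local persistence}
\[
\rho(e',e)=-\frac{\partial_eK(e'\mid e)}{\partial_{e'}K(e'\mid e)}>0,\qquad\text{so that}\qquad\partial_eQ(\tau\mid e)=\rho\big(Q(\tau\mid e),e\big).
\]
Call the shock \emph{additive} if $\rho(e',e)=\rho_1(e')\rho_2(e)$ for some positive functions $\rho_1$ and $\rho_2$, which are then continuous. To explain the name, let $\phi'=1/\rho_1$ and $\psi'=\rho_2$. Then $\phi(Q(\tau\mid e))-\psi(e)$ has zero derivative in $e$. Since $K(\eta_2\mid\eta_1)$ is uniform given $(\mathcal F_1,X_2)$,
\begin{equation}\label{eq:add}
\phi(\eta_2)=\psi(\eta_1)+\xi,\qquad\xi\text{ independent of }(\mathcal F_1,X_2).
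\end{equation}
Conversely, \eqref{eq:add} with $\phi',\psi'>0$ gives $\rho(e',e)=\psi'(e)/\phi'(e')$. The interval $\phi((0,1))-\psi(e)$ does not depend on $e$, so $\phi$ maps onto $\R$. If $m$ maps onto $(0,1)$, then $\psi$ also maps onto $\R$.

Call a structure \emph{smooth} if $K$ is as above, $X_2$ takes values in a given connected open set $\mathcal X\subset\R^n$, and each $c_{d2}$ is $C^1$ on $\mathcal X\times(0,1)$, has $\partial_ec_{d2}>0$, and extends to a continuous map $\mathcal X\times[0,1]\to[-\infty,\infty]$.

\begin{theorem}[Two periods]\label{th:two}
Let $T=2$, let Assumptions~\ref{as:choice}--\ref{as:persist} hold, and let $K$ be as above.
\begin{enumerate}[(a)]
\item Suppose that the structure is smooth and that $(X_2,\eta_1)$ has full support in $\mathcal X\times(0,1)$. If the shock is not additive, then the structure is identified among smooth structures.
\item Suppose that $m$ maps onto $(0,1)$ and that one coordinate of $X_2$ is $A_2=s_{D_1}(X_1,\eta_1)$, with $s_d$ continuously differentiable in $e$ and $\partial_es_d<0$. If the shock is additive, then the structure is not identified. The competing structure can be chosen to have the same $K$, and to be smooth if the true one is.
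\end{enumerate}
Under the hypotheses of both parts, two periods identify a smooth structure if and only if the shock is not additive.
\end{theorem}

\begin{proof}
(a) The intervals $c_{02}(x,[0,1])$ and $\tilde c_{02}(x,[0,1])$ agree for almost every $x$, and hence for every $x$ by continuity. So the map $h_2$ of Lemma~\ref{lem:dyn} has the version
\[
h(x,\cdot)=\tilde c_{02}(x,\cdot)^{-1}\circ c_{02}(x,\cdot),
\]
which is $C^1$ on $\mathcal X\times(0,1)$ with $\partial_{e'}h>0$. Setting $e'=m(\eta_1)$ in \eqref{eq:key} gives $\tilde m(\tilde\eta_1)=h(X_2,m(\eta_1))$ almost surely. By full support, $h(x,m(e))$ lies in the closure of the range of $\tilde m$ for all $(x,e)$. It is strictly increasing in $e$, so it lies in that range itself, which is an open interval. Thus $\ell(x,e)=\tilde m^{-1}(h(x,m(e)))$ is well defined and $C^1$, with $\partial_e\ell>0$, and $\tilde\eta_1=\ell(X_2,\eta_1)$ almost surely. Using \eqref{eq:key} and full support again,
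\[
\tilde K\big(h(x,e')\mid\ell(x,e)\big)=K(e'\mid e)\qquad\text{for all }(x,e',e).
\]
Differentiate this identity in $e'$, in $e$ and in a coordinate $x_i$, and eliminate the two partial derivatives of $\tilde K$. The result is
\begin{equation}\label{eq:factor}
\frac{\partial_{x_i}h(x,e')}{\partial_{e'}h(x,e')}=\rho(e',e)\,\frac{\partial_{x_i}\ell(x,e)}{\partial_e\ell(x,e)}\qquad\text{for all }(x,e',e).
\end{equation}
Suppose that $\partial_{x_i}h(x,e')\neq0$ at some point. At this $x$, \eqref{eq:factor} forces $\partial_{x_i}\ell(x,e)\neq0$ for all $e$. It then expresses $\rho$ as a function of $e'$ times a function of $e$, which is a contradiction. So $h$ does not depend on $x$, because $\mathcal X$ is connected. The second step in the proof of Theorem~\ref{th:main} shows that $h_1$ depends on neither $x$ nor $d$.

(b) Let $\delta(a)=-\arctan a$. With $\phi$ and $\psi$ as in \eqref{eq:add}, define new shocks by
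\[
\psi(\tilde\eta_1)=\psi(\eta_1)+\delta(A_2),\qquad\phi(\tilde\eta_2)=\phi(\eta_2)+\delta(A_2).
\]
The map $e\mapsto\psi(e)+\delta(s_d(x,e))$ has a positive derivative and is onto $\R$. Hence $\tilde\eta_1=h_1(X_1,D_1,\eta_1)$ and $\tilde\eta_2=h_2(X_2,\eta_2)$, where $h_1$ and $h_2$ are increasing $C^1$ diffeomorphisms of $(0,1)$ in their last argument. Compose the CCCs of both periods, and the CCPs of period $2$, with the inverses of these maps. Given $(X_1,D_1)$, $\tilde\eta_1$ has a positive density, so Bayes' rule supplies positive CCPs in period $1$. Thus Assumption~\ref{as:choice} holds. By \eqref{eq:add}, $\phi(\tilde\eta_2)=\psi(\tilde\eta_1)+\xi$, so Assumption~\ref{as:markov} holds with the same $K$. Smoothness is preserved, since $h_2(x,e')=\phi^{-1}(\phi(e')+\delta(a))$. The observables have not changed, but $h_2$ depends on $x$, because $A_2$ is not degenerate.
\end{proof}

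\noindent\textbf{Example: linear savings rules.}
Let $J=1$, $X_t=(A_t,D_{t-1})$ and
\[
A_{t+1}=\gamma_{D_t}A_t-\theta_t,\qquad\theta_{t+1}=\lambda\theta_t+\xi_{t+1},
\]
with $\gamma_0,\gamma_1,\lambda>0$ and Gaussian innovations. Let $\eta_t=\Phi(\theta_t)$, where $\Phi$ is the standard normal distribution function, and let $(A_1,\theta_1)$ have a positive density given $D_0$. If $\gamma_0\neq\gamma_1$, then \eqref{eq:jac} holds, so three periods identify the model. By Theorem~\ref{th:two}(b), two periods do not. Hence the requirement $T\geq3$ in Theorem~\ref{th:main} is sharp.

If instead $\gamma_0=\gamma_1=\gamma\neq\lambda$, put $\tilde\theta_t=\theta_t+(\lambda-\gamma)A_t$. Then
\[
A_{t+1}=\lambda A_t-\tilde\theta_t,\qquad\tilde\theta_{t+1}=\gamma\tilde\theta_t+\xi_{t+1}.
\]
The two coefficients have been exchanged, and no panel of any length distinguishes the two structures. This is the classical confusion between slow adjustment and serial correlation \citep{griliches1967}. It shows that Assumption~\ref{as:sep} cannot simply be dropped.

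\section{Primitives}\label{sec:prim}

After Theorem~\ref{th:main}, $\eta_t$ can be treated as an observed state. To recover preferences I now specify the decision problem and add a source of variation that has not been used so far.

\subsection{Framework}

The state is $x=(b,z)$, where $b=(b_0,\dots,b_J)\in(0,\infty)^{J+1}$ lists cash on hand under each alternative. The vector $z$ collects demographics, lagged choices and the persistent determinants of income. An agent who picks $(d,c)$ receives $u_{dt}(c,z,\eta_t)+\epsilon_{dt}$ and saves $s=b_d-c$. Her cash in the next period is $\Gamma(s,Y_{t+1})$. The leading case is $\Gamma_j(s,y)=Rs+y_j$, where $y_j$ is the net income from alternative $j$. The law of $(Y_{t+1},Z_{t+1})$ given the past depends only on $(t,Z_t,D_t)$. The researcher knows this law and the map $\Gamma$. The value functions are
\begin{align*}
v_{dt}(b_d,z,e)&=\max_{0<c<b_d}\big\{u_{dt}(c,z,e)+\beta W_{dt}(b_d-c,z,e)\big\},\\
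V_t(b,z,e)&=S\big(v_{0t}(b_0,z,e),\dots,v_{Jt}(b_J,z,e)\big),\qquad S(v)=\E\max_d\{v_d+\epsilon_{dt}\},\\
W_{dt}(s,z,e)&=\E\big[V_{t+1}(\Gamma(s,Y_{t+1}),Z_{t+1},\eta_{t+1})\mid Z_t=z,D_t=d,\eta_t=e\big]\qquad(t<T).
\end{align*}
The unknown primitives are $\beta>0$, the utilities $u_{dt}$, the law of $\epsilon_t$, and the function $W_{dT}$, which summarizes life after the sample ends.

\begin{assumption}[Payoffs]\label{as:pay}
\leavevmode
\begin{enumerate}[(i),nosep]
\item The vectors $\epsilon_t$ are integrable, identically distributed over time, and independent of $(\mathcal F_{t-1},X_t,\eta_t)$. The differences $(\epsilon_{jt}-\epsilon_{0t})_{j\geq1}$ have a positive density on $\R^J$.
\item The value functions are finite, $c_{dt}$ and $v_{dt}$ are continuous, $v_{dt}$ is $C^1$ in $b_d$, and $u_{dt}$ is $C^1$ in $c$ with a positive derivative. The envelope and Euler equations hold:
\begin{align}
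\mu_{dt}&:=\partial_{b_d}v_{dt}=\partial_cu_{dt}(c_{dt},z,e),\label{eq:env}\\
\mu_{dt}&=\beta\,\E\Big[\sum_jp_{j,t+1}\,\mu_{j,t+1}\,\partial_s\Gamma_j\ \Big|\ X_t=x,\eta_t=e,D_t=d\Big]\qquad(t<T).\label{eq:euler}
\end{align}
\end{enumerate}
\end{assumption}

\begin{assumption}[Variation in cash]\label{as:cash}
The state $X_t$ has full support in a set $\mathcal X_t=\{(b,z):z\in\mathcal Z_t,\ b\in\mathcal B_t(z)\}$, where each $\mathcal B_t(z)$ is open and connected. The set
\[
\mathcal P=\big\{(p_{0t},\dots,p_{Jt})(x,e):\ t\leq T,\ x\in\mathcal X_t,\ e\in(0,1)\big\}
\]
is connected.
\end{assumption}

The sets $\mathcal B_t(z)$ may be small. The substantive requirement is that the cash attached to one alternative can move without changing tastes or beliefs. In the binary labor model, continuous variation in assets and in a transitory wage component provides this.

\subsection{Identification}

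\begin{theorem}[Discount factor, shocks and utilities]\label{th:prim}
Let $T\geq3$ and let Assumptions~\ref{as:choice}--\ref{as:cash} hold. Take an observationally equivalent model that satisfies Assumptions~\ref{as:choice}, \ref{as:markov} and~\ref{as:pay}, and relabel its shocks as in Theorem~\ref{th:main}. Then $\tilde\beta=\beta$. Moreover, there are $\kappa>0$, $\alpha\in\R^{J+1}$ and functions $\chi_t(z,e)$ with the following properties.
\begin{enumerate}[(i)]
\item $\tilde S(\kappa v+\alpha)=\kappa S(v)$ whenever $\nabla S(v)\in\mathcal P$.
\item For $t<T$, almost every $(z,e)$, and every $c$ that is chosen at $(d,t,z,e)$ for some $b\in\mathcal B_t(z)$,
\[
\tilde u_{dt}(c,z,e)=\kappa u_{dt}(c,z,e)+\alpha_d+\chi_t(z,e)-\beta\,\E[\chi_{t+1}(Z_{t+1},\eta_{t+1})\mid z,d,e].
\]
\item For every $c$ and every $s$ that are chosen at $(d,T,z,e)$,
\[
\tilde u_{dT}(c,z,e)+\beta\tilde W_{dT}(s,z,e)=\kappa\big[u_{dT}(c,z,e)+\beta W_{dT}(s,z,e)\big]+\alpha_d+\chi_T(z,e).
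\]
\end{enumerate}
\end{theorem}

The derivative $\partial S(v)/\partial v_0$ is the distribution function of $(\epsilon_{jt}-\epsilon_{0t})_{j\geq1}$ evaluated at $(v_0-v_j)_{j\geq1}$. So (i) identifies this distribution, up to location and scale, on the range reached by the data. In (ii), $\kappa$ is the unit of utility and $\alpha$ moves a constant between $u$ and $\epsilon$. The terms in $\chi$ telescope over time, as in \citet{nhr1999}.

\begin{proof}
By Theorem~\ref{th:main} and continuity, the two models have the same $K_t$, and the same CCCs and CCPs on $\mathcal X_t\times(0,1)$. Write $\Delta v=(v_j-v_0)_{j\geq1}$. I use the following standard facts \citep{hm1993}: under Assumption~\ref{as:pay}(i), $S$ is $C^1$, $\nabla S(v)$ is the vector of choice probabilities, and it is an injective function of $\Delta v$. By invariance of domain, this function is a homeomorphism onto its image. Hence $\mathcal V=\{\Delta v:\nabla S(v)\in\mathcal P\}$ is connected. Since the CCPs agree, there is a single function $\Psi$ on $\mathcal V$ such that
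\begin{equation}\label{eq:Psi}
\Delta\tilde v_t(x,e)=\Psi\big(\Delta v_t(x,e)\big)\qquad\text{for all }t,\ x\in\mathcal X_t,\ e\in(0,1).
\end{equation}

\emph{Step 1: values at a fixed $(t,z,e)$.} The map $b_d\mapsto v_{dt}$ has a positive derivative. So $\tilde v_{dt}=f_d(v_{dt})$ for a $C^1$ function $f_d$ with $f_d'>0$. As $b$ ranges over $\mathcal B_t(z)$, the vector $v=(v_{0t},\dots,v_{Jt})$ ranges over a connected open set $O$. On this set,
\[
f_j(v_j)-f_0(v_0)=\Psi_j(\Delta v).
\]
Adding the same small number to all coordinates of $v$ leaves the right side unchanged. Hence $f_j'(v_j)=f_0'(v_0)$ on $O$. In any box inside $O$ the coordinates vary independently, so all the derivatives equal one constant there. As $O$ is connected, they equal one constant $\kappa_t(z,e)$ throughout.

\emph{Step 2: a common unit.} The open sets $\Delta O$ cover $\mathcal V$ as $(t,z,e)$ varies. On each of them, Step 1 shows that $\Psi(w)=\kappa w+\zeta$ for some scalar $\kappa>0$ and vector $\zeta$. The pair $(\kappa,\zeta)$ is therefore locally constant on $\mathcal V$, and hence constant. Choose $\alpha$ with $\Delta\alpha=\zeta$. The function $\tilde S(\kappa v+\alpha)-\kappa S(v)$ has zero gradient on the connected open set $\{v:\Delta v\in\mathcal V\}$. Adding a common constant to the coordinates of $\alpha$ makes it zero, which proves (i). By Step 1 we may now define $\chi_t$ so that, on $\mathcal X_t\times(0,1)$,
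\begin{equation}\label{eq:values}
\tilde v_{dt}=\kappa v_{dt}+\alpha_d+\chi_t(z,e),\qquad\text{and then}\qquad\tilde V_t=\kappa V_t+\chi_t(z,e).
\end{equation}

\emph{Step 3: the discount factor.} By \eqref{eq:values}, $\tilde\mu_{dt}=\kappa\mu_{dt}$ in every period. For almost every $(x,e)$ and every $d$, the next state lies in $\mathcal X_{t+1}$ almost surely. So the left side of \eqref{eq:euler} and the expectation on its right side are both multiplied by $\kappa$ in the second model. They are positive and finite, so $\tilde\beta=\beta$.

\emph{Step 4: utilities.} The values of $c$ chosen at $(d,t,z,e)$ form an interval. By \eqref{eq:env}, $\tilde u_{dt}-\kappa u_{dt}$ is constant on it. For $t<T$, \eqref{eq:values} gives
\[
\tilde W_{dt}=\kappa W_{dt}+\E[\chi_{t+1}\mid z,d,e]
\]
at the savings chosen in almost every $(b,z,e)$. Subtracting $\beta$ times this equality from the first equality in \eqref{eq:values} determines the constant and proves (ii). For $t=T$, subtracting $\tilde u_{dT}-\kappa u_{dT}$ from $\tilde v_{dT}-\kappa v_{dT}$ shows that $\beta(\tilde W_{dT}-\kappa W_{dT})$ is constant over the chosen savings. The two constants sum to $\alpha_d+\chi_T$, which proves (iii).
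\end{proof}

Age-dependent utility cannot imitate discounting here, because the law of $\epsilon_t$ is the same in all periods. The discrete choice thus measures marginal utility in one unit at every age, and $\beta$ is a ratio of identified quantities in \eqref{eq:euler}.

\begin{corollary}[Counterfactuals]\label{cor:cf}
In Theorem~\ref{th:prim}, suppose that $\mathcal P$ is the whole interior of the simplex. Suppose also that, at each $(d,z,e)$, the chosen $c$ in every period and the chosen $s$ in period $T$ cover $(0,\infty)$. Change $\Gamma$ and the laws of $Y_2,\dots,Y_T$ in any way that keeps the values finite and leaves the transitions of $(Z_t,\eta_t)$ unchanged. Then the counterfactual choices are identified, and the changes in value are identified up to the unit $\kappa$.
\end{corollary}

\begin{proof}
I claim that in the counterfactual, for each $(d,c)$ and almost every $(z,e)$, the objective $\tilde u_{dt}+\beta\tilde W_{dt}$ equals $\kappa(u_{dt}+\beta W_{dt})+\alpha_d+\chi_t$. At $T$ this is (iii). If it holds at $t+1$, then (i) gives $\tilde V_{t+1}=\kappa V_{t+1}+\chi_{t+1}$, and (ii) gives the claim at $t$. The exceptional sets of $(z,e)$ still have probability zero, because their transitions are unchanged and every alternative has positive probability in the data. The claim and (i) give equal CCCs and CCPs, and $\chi_t$ cancels from changes in value.
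\end{proof}

The same induction, run with the original budget, shows that transformations of the form (i)--(iii) with integrable $\chi_t$ leave behavior unchanged. Theorem~\ref{th:prim} therefore cannot be improved on the ranges that the data cover.

\medskip
\noindent\textbf{Example: a solved model.}
Let $u_{dt}=\theta_t\log c+n_d(D_{t-1},\theta_t)$, with $n_d$ bounded and continuous, and let $W_{dT}=\log s$. Let $\log\theta_t$ be a stationary Gaussian AR(1) with coefficient $\lambda\in(0,1)$, and let $\eta_t$ be its rank. Let $\Gamma_j(s,y)=sy_j$, where $Y_t$ is an i.i.d.\ nondegenerate lognormal vector. Take logit shocks, and let the initial $(b,\eta_1)$ have a positive density given $D_0$. Define $\Theta_{T+1}=1$ and $\Theta_t(\theta)=\theta+\beta\E[\Theta_{t+1}(\theta_{t+1})\mid\theta_t=\theta]$. Backward induction shows that $v_{dt}$ is $\Theta_t(\theta)\log b_d$ plus a term free of $b$, and that
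\[
c_{dt}=b_d\,\theta/\Theta_t(\theta).
\]
The function $\Theta_t$ is a positive combination of $\theta$, powers $\theta^{\lambda^i}$ with $i\geq1$, and a constant. So $c_{dt}$ is strictly increasing in $\theta$. The law of $X_t$ given $(X_{t-1},\eta_{t-1})$ has a positive density on $(0,\infty)^{J+1}\times\mathcal D$, which gives Assumptions~\ref{as:persist}(ii) and~\ref{as:sep}. Assumptions~\ref{as:choice}--\ref{as:cash} and the conditions of Corollary~\ref{cor:cf} thus hold together.

\section{Estimation}\label{sec:est}

Persistence does not destroy the two-step structure of the estimator in \citet{bz2025}. Let $e_{dt}(x,\cdot)$ be the inverse of the CCC, assumed differentiable, and put $\eta_t=e_{D_tt}(X_t,C_t)$. Apart from the observed state transitions, the likelihood of one history is
\[
f_1(\eta_1\mid X_1)\ \prod_{t=2}^Tk_t(\eta_t\mid\eta_{t-1})\ \prod_{t=1}^Tp_{D_tt}(X_t,\eta_t)\,\partial_ce_{D_tt}(X_t,C_t),
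\]
where $f_1$ is the initial density. Evaluating it requires neither an integral over latent paths nor a solution of the dynamic program. By Theorem~\ref{th:main}, any structure that gives the true likelihood is a relabeling of the true one. A second step can then use the fitted shocks as covariates in \eqref{eq:env} and \eqref{eq:euler}. I make no claim about rates of convergence. Theorem~\ref{th:static} shows that the history is uninformative when shocks are independent over time, so weak persistence should be treated with the same care as a weak instrument.

\section{Conclusion}\label{sec:concl}

In a discrete-continuous model, a persistent shock supplies the information needed to undo the endogeneity that it causes. The past reveals who is comparable across alternatives, and the discrete choice then reveals who is comparable across states. Three periods identify the optimal choices and the shock process, and two periods do not in general. With variation in cash across alternatives, the same panel identifies the discount factor, preferences and the distribution of the choice shocks.

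If permanent types are also present, the theorems apply to each type once the type-specific laws of the data have been recovered, for instance by the methods of \citet{ks2009}. How many periods this takes in total, and how to conduct inference that is robust to weak persistence, remain open.

\appendix

\section{Proofs}

\subsection{Proof of Lemmas \ref{lem:match} and \ref{lem:rigid}}\label{app:static}

\begin{proof}[Proof of Lemma~\ref{lem:match}]
Let $F_d(e)=\Pr(\eta\leq e\mid D=d)$. This distribution has a positive density, so $F_d$ is a relabeling. Let $U=F_{C\mid D}(C\mid D)$ be the rank of $C$ among those who made the same discrete choice. It is the same function of the observables in both structures. By strict monotonicity, $U=F_D(\eta)$ in the first structure and $U=\tilde F_D(\tilde\eta)$ in the second.

On the probability space of the first structure, define $\tilde\eta=\tilde F_D^{-1}(U)$. Then $(D,C,H,\tilde\eta)$ has the law prescribed by the second structure, and $\tilde\eta=h_D(\eta)$ with $h_d=\tilde F_d^{-1}\circ F_d$. By left-continuity, $c_d\circ F_d^{-1}$ and $\tilde c_d\circ\tilde F_d^{-1}$ both equal the quantile function of $C$ given $D=d$. Hence $\tilde c_d\circ h_d=c_d$.

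The pairs $(D,\eta)$ and $(D,\tilde\eta)$ generate the same $\sigma$-field. By Assumption~\ref{as:shocks}, the law of $H$ given this $\sigma$-field is both $\Lambda(\eta)$ and $\tilde\Lambda(\tilde\eta)$. Thus $\Lambda=\tilde\Lambda\circ h_d$ almost everywhere, for every $d$. Relabelings preserve null sets, so almost everywhere
\[
\Lambda\circ g_d=\tilde\Lambda\circ h_d\circ g_d=\tilde\Lambda\circ h_0=\Lambda.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rigid}]
By continuity, $L\circ g=L$ everywhere. Suppose that $L$ has a limit at $0$; the other case is symmetric. Let $(e_-,e_+)$ be a component of $\{e:g(e)\neq e\}$. The map $g$ sends this interval onto itself, and $g(e)-e$ has a constant sign on it. Replacing $g$ by $g^{-1}$ if necessary, assume that $g(e)<e$ there. For any $e$ in the interval, the iterates $g^n(e)$ decrease. Their limit is $e_-$, because the interval contains no fixed point. So $L(e)=L(g^n(e))$ equals the right limit of $L$ at $e_-$, which exists and does not depend on $e$.
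\end{proof}

\subsection{Proof of Lemma \ref{lem:dyn}}\label{app:dyn}

\begin{proof}
In both structures the period-$t$ shock has a positive density given $(X_t,D_t)$. Apply the construction in the proof of Lemma~\ref{lem:match} conditionally on $X_t$, in every period. It expresses each shock as a measurable function of $(X_t,D_t,C_t)$, and it yields the joint realization with $\tilde\eta_t=h_t(X_t,D_t,\eta_t)$. In particular, in both structures $\mathcal F_{t-1}$ is generated, up to null sets, by the observed history $H=(X_\tau,D_\tau,C_\tau)_{\tau<t}$.

Let $t\geq2$. For almost every $x$, both structures satisfy Assumptions~\ref{as:mono} and~\ref{as:shocks} conditionally on $X_t=x$, with $H$ as the proxy. Let $\nu_x$ be the law of $\eta_{t-1}$ given $X_t=x$, and let $f_x(e')=\int k_t(e'\mid e)\,\nu_x(de)$, which is positive and almost everywhere finite. By Bayes' rule, the law of $H$ given $(X_t,\eta_t)=(x,e')$ has density $k_t(e'\mid\eta_{t-1})/f_x(e')$ with respect to the law of $H$ given $X_t=x$.

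Fix $d$ and put $g=h_t(x,d,\cdot)^{-1}\circ h_t(x,0,\cdot)$. By Lemma~\ref{lem:match} and Fubini's theorem, for $\nu_x$-almost every $e$,
\[
\frac{k_t(g(e')\mid e)}{f_x(g(e'))}=\frac{k_t(e'\mid e)}{f_x(e')}\qquad\text{for almost every }e'.
\]
By Assumption~\ref{as:persist}(ii), this holds for two distinct values $e_1$ and $e_2$. Dividing the two equalities gives $L\circ g=L$ almost everywhere, where $L=k_t(\cdot\mid e_1)/k_t(\cdot\mid e_2)$. Apply Lemma~\ref{lem:rigid} with values in $[0,\infty]$. By Assumption~\ref{as:persist}(i), $g$ is the identity. So $h_t$ does not depend on $d$.

For fixed $e'$, the events $\{\eta_t\leq e'\}$ and $\{\tilde\eta_t\leq h_t(X_t,e')\}$ now coincide almost surely. By Assumption~\ref{as:markov}, their conditional probabilities given $(H,X_t)$ are the two sides of \eqref{eq:key}. So \eqref{eq:key} holds almost surely for all rational $e'$, and by continuity for all $e'$.
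\end{proof}

\subsection{Proof of Proposition \ref{prop:life}}\label{app:life}

\begin{proof}
Given the discrete variables $(Y_{t-1},D_{t-2},D_{t-1},Y_t)$, the pair $(A_{t-1},\eta_{t-1})$ has a density. The map $(a,e)\mapsto(s_{d,t-1},e)$ is a local diffeomorphism, since $\partial_as_{d,t-1}>0$. Hence $(A_t,\eta_{t-1})$ has a density given $(Y_t,D_{t-1})$. The law of $\eta_{t-1}$ given $X_t$ therefore has no atoms, which proves Assumption~\ref{as:persist}(ii).

Now suppose that $\delta(X_T)=q(X_{T-1},\eta_{T-1})$ almost surely, and drop the subscript $T-1$ from $s$. All alternatives and income states have positive probability. So, for every $(y,w)$ of positive probability and all $(d,y')$,
\begin{equation}\label{eq:link}
\delta\big(s_d(x,e),y',d\big)=q(x,e)\qquad\text{for almost every }(a,e)\in\mathcal A_{T-1}(w)\times(0,1).
\end{equation}
Fix $d$, $y'$ and $a'\in\mathcal A_T(d)$, and take the point and the alternative $j$ given by \eqref{eq:jac}. Near this point, $(a,e)\mapsto(s_d,s_j)$ is a diffeomorphism. Its image contains an open rectangle $I\times I'$ with $a'\in I$. By \eqref{eq:link},
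\[
\delta(a_1,y',d)=\delta(a_2,y',j)\qquad\text{for almost every }(a_1,a_2)\in I\times I'.
\]
So $\delta(\cdot,y',d)$ is almost everywhere constant on $I$. Since $\mathcal A_T(d)$ is an interval, it is almost everywhere constant on $\mathcal A_T(d)$. By \eqref{eq:link}, each of these constants equals $q(X_{T-1},\eta_{T-1})$ almost surely. They therefore coincide, and $\delta(X_T)$ is almost surely constant.
\end{proof}

\end{document}
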